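\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}
\def\R{\mathbb R}
\def\Sp{\mathbb S^2}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\rad{\mathcal R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Bubbles with prescribed continuous mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:} We find spheres of prescribed mean curvature $H$ in $\R^3$, possibly branched, without assuming that $H$ is differentiable. In particular, they exist for every continuous $H$ such that $\sup|p|\,|H(p)-1|<1/5$. The constant $1/5$ is optimal for the underlying area estimate.}

\section{Introduction}

Given a continuous function $H:\R^3\to\R$, we look for {\em $H$-bubbles}, that is, for solutions to
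\begin{equation}\label{eq:problem}
\begin{cases}
\Delta u=2H(u)\,Ju\quad\text{on }\Sp,\\
u\in W^{2,q}(\Sp,\R^3)\ \text{ for all $q<\infty$},\quad u\text{ non constant}.
\end{cases}
\end{equation}
Here $Ju=\partial_1u\wedge\partial_2u$ in a positive orthonormal frame. The Hopf differential of a solution is holomorphic, hence zero. Thus $u$ is conformal, and its mean curvature at regular points is $H(u)$.

Yau \cite[Problem 59]{Y} asked for conditions on $H$ that produce a closed surface of given genus and mean curvature $H$. Problem \eqref{eq:problem} is the parametric form of this question in genus zero. For $H\equiv1$ the solutions are the branched coverings of unit spheres \cite{BC}. For non constant $H$, the known global results require a pointwise bound on $\nabla H$. Our aim is to remove it.

For a distribution $T$ on $\R^3$ we put
$$
[T]:=\sup\big\{\langle T,\phi\rangle~|~\phi\in C^\infty_c(\R^3),\ \|\nabla\phi\|_1\le1\big\}.
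$$
We write $\rad H$ for the distribution $\nabla H(p)\cdot p$, and we introduce
$$
\kappa_H:=2\,[\rad H]\,,\qquad
b_H:=\sup_{p\in\R^3,\ 0\le r\le3}\Big(4\pi r^2-2\int_{B_r(p)}H\Big).
$$

\begin{Theorem}\label{T:main}
Let $H\in C^0(\R^3)$ be such that
\begin{itemize}
\item[$(H_1)$] $\kappa_H<1$,
\item[$(H_2)$] $H(p)\to1$ as $|p|\to\infty$.
\end{itemize}
Then an $H$-bubble exists, provided that one of the following conditions holds:
\begin{itemize}
\item[$(H_3)$] $b_H<8\pi/3$;
\item[$(H_3')$] there is $\tilde p\in\R^3$ such that $\int_{B_r(\tilde p)}(H-1)\ge0$ for $0<r\le3$.
\end{itemize}
\end{Theorem}

Although it is defined through $\nabla H$, the number $\kappa_H$ is controlled by the size of $H-1$ alone. This gives criteria that involve neither the smoothness of $H$ nor the sign of $H-1$.

\begin{Corollary}\label{C:main}
Let $H\in C^0(\R^3)$. An $H$-bubble exists in each of the following cases:
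\begin{itemize}
\item[$i)$] $\displaystyle m_H:=\sup_{p\in\R^3}|p|\,|H(p)-1|<\tfrac15$;
\item[$ii)$] $(H_2)$ holds and $\kappa_H<\sqrt[3]2-1$.
\end{itemize}
\end{Corollary}

We now compare these statements with earlier work. Bubbles are the non constant critical points of
$$
E_H(u)=D(u)+2V_H(u)\,,\qquad D(u):=\frac12\int_{\Sp}|\nabla u|^2,
$$
where $V_H$ is the weighted volume of Section \ref{S:volume}. The basic difficulty is that a bound on $E_H$ need not bound $D$, even among solutions.

The closest results are due to Caldiroli and Musina \cite{CM1,CM3}. They overcome this difficulty by assuming
$$
H\in C^1(\R^3)\,,\qquad M_H:=\sup_{p\in\R^3}|(\nabla H(p)\cdot p)\,p|<1.
$$
In \cite{CM1} they find a bubble if moreover $(H_2)$ holds and the mountain pass level is below $4\pi/3$. In \cite{CM3} they obtain existence under other global conditions. We will see that
\begin{equation}\label{eq:three}
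\kappa_H\le M_H\,,\qquad \kappa_H\le\Big(\frac2{9\pi}\int_{\R^3}|\nabla H\cdot p|^3\Big)^{1/3},\qquad \kappa_H\le5\,m_H\,.
\end{equation}
Hence $(H_1)$ is weaker than $M_H<1$. For instance, the function $1+s(1+|p|^2)^{-1/2}\sin(e^{|p|^2})$ has $M_H=\infty$, but Corollary \ref{C:main} applies to it if $0<s<1/5$. The mountain pass condition of \cite{CM1} can also be used in place of $(H_3')$, see Section \ref{SS:proof}.

The other results we know of are of a different kind. Those in \cite{CM2,F} concern smooth perturbations of a constant, of unspecified smallness. Radial graphs are found in \cite{TW} under barrier and monotonicity conditions. Minimization at fixed volume \cite{C,CI} prescribes the curvature only up to a Lagrange multiplier. Min-max spheres in closed manifolds are obtained in \cite{CZ,GZ} for almost every multiple of a smooth curvature, or under curvature assumptions. Almgren--Pitts theory \cite{Ma} does not prescribe the genus. For closed planar curves, Cora and Musina \cite{CoM} replaced the analogue of $M_H<1$ by an $L^2$ bound, under a sign condition. Our Lemmata \ref{L:Hardy} and \ref{L:dense} are counterparts, for the seminorm $[\,\cdot\,]$, of their Hardy inequality and density lemma.

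The proof is organized as follows. In Section \ref{S:Hardy} we approximate $H$ by smooth curvatures that equal $1$ near infinity, with almost no increase of $\kappa_H$. Section \ref{S:volume} contains a blow-up lemma for a fourth order regularization of \eqref{eq:problem}, of the kind used in \cite{La,CZ}. In Section \ref{S:energy} we argue by contradiction. If there are no $H$-bubbles, then all bubbles with nearby curvature and bounded area lie far from the origin, and their energies stay away from compact subsets of $(4\pi/3,8\pi/3)$. We then produce a min-max level in this interval. We use a barycenter as in \cite{BeCe}, and we separate the level from $4\pi/3$ by a small penalization, which changes only the prescribed curvature in the equation.

In the Appendix we give a condition for embeddedness, and we show that the constants $1$ in $(H_1)$ and $1/5$ in Corollary \ref{C:main} are optimal for the area estimate. We do not know whether existence itself can fail beyond these values, nor whether $(H_1)$ and $(H_2)$ alone suffice.

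{\small\paragraph{Notation.}
$B_r(p)$ is the open ball of $\R^3$ with center $p$ and radius $r$, and $\|\cdot\|_q$ is the $L^q$-norm. The sphere $\Sp$ is oriented so that the identity map $\omega$ satisfies $J\omega=-\omega$. Thus $\omega$ is a $1$-bubble, and its energy is
$$
c_\infty:=4\pi/3.
$$
We put $X=W^{2,2}(\Sp,\R^3)$, which is compactly embedded into $C^0\cap W^{1,4}$. Constant maps are identified with points, and $\overline u$ is the mean of $u$. We often pass to subsequences without relabelling.}

\section{A Hardy inequality and the number $\kappa_H$}\label{S:Hardy}

For $\phi\in C^\infty_c(\R^3)$ we have the sharp Hardy and Sobolev inequalities
\begin{equation}\label{eq:HS}
2\int_{\R^3}\frac{|\phi|}{|p|}\le\|\nabla\phi\|_1\,,\qquad (36\pi)^{1/3}\|\phi\|_{3/2}\le\|\nabla\phi\|_1\,.
\end{equation}
They give the first two estimates in \eqref{eq:three}. The third one follows from
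$$
\langle\rad H,\phi\rangle=-\int_{\R^3}(H-1)(3\phi+p\cdot\nabla\phi)\le m_H\Big(\frac32+1\Big)\|\nabla\phi\|_1\,.
$$
Hardy's inequality also shows that, for any smooth function $\zeta$,
\begin{equation}\label{eq:mult}
[\zeta T]\le\Big(\|\zeta\|_\infty+\frac12\big\||p|\nabla\zeta\big\|_\infty\Big)[T]\,.
\end{equation}

\begin{Lemma}\label{L:Hardy}
If $K\in C^0(\R^3)$ vanishes at infinity, then $[K]\le[\rad K]$.
\end{Lemma}

\begin{proof}
Fix $\phi\in C^\infty_c(\R^3)$ and put
$$
\phi_t(p)=t^{-3}\phi(p/t)\,,\qquad f(t)=\int_{\R^3}K\phi_t=\int_{\R^3}K(tp)\phi(p)\,dp\,.
$$
Then $f(t)\to0$ as $t\to\infty$. Since $t\partial_t\phi_t=-\dv(p\,\phi_t)$, we have $tf'(t)=\langle\rad K,\phi_t\rangle$. Moreover $\|\nabla\phi_t\|_1=t^{-1}\|\nabla\phi\|_1$. Therefore
$|f(1)|\le[\rad K]\,\|\nabla\phi\|_1\int_1^\infty t^{-2}dt=[\rad K]\,\|\nabla\phi\|_1$.
\end{proof}

\begin{Lemma}\label{L:dense}
Let $K\in C^0(\R^3)$ vanish at infinity, with $[\rad K]<\infty$. Then there exist $K_n\in C^\infty_c(\R^3)$ such that $K_n\to K$ uniformly and $\limsup_n[\rad K_n]\le[\rad K]$.
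\end{Lemma}

\begin{proof}
Note that $[\,\cdot\,]$ is invariant under rotations, that $[T(\cdot/t)]=t[T]$, and that $\rad$ commutes with rotations and dilations.

Take $\zeta\in C^\infty_c(\R^3)$ with $\zeta(0)=K(0)$. Since $[\rad(\zeta(\cdot/t))]\to0$ as $t\to0$, it suffices to approximate $K-\zeta(\cdot/t)$. So we can assume that $K(0)=0$.

Next, take $\theta\in C^\infty_c(\R,[0,1])$ equal to $1$ near $0$, and put $\zeta_L(p)=\theta(L^{-1}\log|p|)$. Then $\zeta_LK\to K$ uniformly as $L\to\infty$. From $\rad(\zeta_LK)=\zeta_L\rad K+K\rad\zeta_L$, \eqref{eq:mult} and Lemma \ref{L:Hardy} we get
$$
[\rad(\zeta_LK)]\le\Big(1+\frac CL\Big)[\rad K]+\frac CL[K]\le\Big(1+\frac{2C}L\Big)[\rad K]\,.
$$
So we can assume that $K$ has compact support in $\R^3\setminus\{0\}$.

Finally, let $(\varrho_n)$ be a smooth approximate identity on the group $G=\R_+\times SO(3)$, and put $K_n(p)=\int_GK(gp)\varrho_n(g)\,dg$. These functions are smooth, because $G$ acts transitively on $\R^3\setminus\{0\}$. They have compact support, converge uniformly to $K$, and satisfy $[\rad K_n]\le(1+o(1))[\rad K]$.
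\end{proof}

A bound on $[g]$ is an isoperimetric condition in the sense of Steffen \cite{St}. We will use it in its well known dual form.

\begin{Lemma}\label{L:field}
Let $g\in C^\infty_c(\R^3)$ and $k>[g]$. There is a smooth vectorfield $Q$, with bounded derivatives of all orders, such that $\dv Q=g$ and $|Q|\le k$.
\end{Lemma}

\begin{proof}
The Hahn--Banach theorem gives $Q_*\in L^\infty$ with $\dv Q_*=g$ and $|Q_*|\le[g]$. If $(\varrho_n)$ are standard mollifiers, then
$Q=Q_**\varrho_n+\frac{p}{4\pi|p|^3}*(g-g*\varrho_n)$ has the required properties for $n$ large.
\end{proof}

\section{Volume functionals and blow-up}\label{S:volume}

For $K\in C^0(\R^3)$ and $u\in X$ we define
\begin{equation}\label{eq:V}
V_K(u)=\int_{\Sp}Q_K(u)\cdot Ju\,,\qquad Q_K(p)=p\int_0^1K(sp)s^2\,ds\,.
\end{equation}
If $K$ is smooth, then $\dv Q_K=K$, and an integration by parts shows that $V_K\in C^1(X)$, with
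\begin{equation}\label{eq:dV}
dV_K(u)\f=\int_{\Sp}K(u)\,\f\cdot Ju\,.
\end{equation}
The same computation applies to any smooth field with divergence $K$, so any such field can replace $Q_K$ in \eqref{eq:V}. In particular,
\begin{equation}\label{eq:round}
V_K(u+p)=V_{K(\cdot+p)}(u)\,,\qquad V_K(p+r\omega)=-\int_{B_r(p)}K\,.
\end{equation}
By approximation, \eqref{eq:dV} and \eqref{eq:round} hold for continuous $K$ as well. Since $2|Ju|\le|\nabla u|^2$, Lemma \ref{L:field} gives the first of the inequalities
\begin{equation}\label{eq:iso}
|V_g(u)|\le[g]\,D(u)\quad\text{for }g\in C^\infty_c(\R^3)\,,\qquad 36\pi V_1(u)^2\le D(u)^3.
\end{equation}
The second one is the isoperimetric inequality \cite{W}.

We need three known facts on bubbles. In them, $K$ is continuous and $|K|\le\Lambda$.
\begin{itemize}
\item[$(F_1)$] A non constant $C^1$ weak solution of $\Delta U=2K(U)JU$ on $\Sp$ minus a finite set, with $D(U)<\infty$, extends to a $K$-bubble. Indeed, points have zero capacity, so $U$ is a $W^{1,2}$ weak solution on $\Sp$. By \cite{Ri,ST} it belongs to $W^{2,q}$ for all $q<2$. The equation then gives $U\in W^{2,q}$ for all $q<\infty$.
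\item[$(F_2)$] The image of a $K$-bubble $U$ has diameter bounded in terms of $\Lambda$ and $D(U)$. Indeed, $D(U)$ is the area of $U$, and by the monotonicity formula \cite[\S17]{Si} any unit ball centered on the image contains area at least $\pi e^{-2\Lambda}$.
\item[$(F_3)$] If $U$ is a $1$-bubble, then $D(U)$ is a positive integer multiple of $4\pi$, see \cite{BC}.
\end{itemize}

For $\eps\ge0$ we put $D_\eps(u)=D(u)+\frac\eps2\int_{\Sp}|\Delta u|^2$. In the rest of this section, $(K_n)$ is a uniformly equicontinuous sequence with $|K_n|\le\Lambda$, and $u_n$ are smooth non constant maps such that
\begin{equation}\label{eq:reg}
\Delta u_n-\eps_n\Delta^2u_n=2K_n(u_n)Ju_n\,,\qquad 0\le\eps_n\to0\,,\qquad D_{\eps_n}(u_n)\le C.
\end{equation}

For $x\in\Sp$ and $\lambda>0$, let $\Phi_{x,\lambda}:\R^2\to\Sp\setminus\{-x\}$ be an orientation preserving conformal map with $\Phi_{x,\lambda}(0)=x$ and conformal factor $\lambda(1+\lambda^2|z|^2/4)^{-1}$. We identify $\R^2\cup\{\infty\}$ with $\Sp$. A $K$-bubble $U$ is a {\em profile} of $(u_n)$ if there are maps $\Phi_n$ of this form and points $p_n\in u_n(\Sp)$ such that
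$$
u_n\circ\Phi_n-p_n\to U\ \text{ in }C^1_{\rm loc}(\R^2\setminus\{0\})\,,\qquad K_n(\cdot+p_n)\to K\ \text{ locally uniformly}.
$$
Two profiles are {\em disjoint} if, for each $R$, the corresponding sets $\Phi_n(\{R^{-1}\le|z|\le R\})$ are disjoint for $n$ large.

\begin{Lemma}\label{L:blow}
Up to a subsequence, one of the following alternatives holds.
\begin{itemize}
\item[$a)$] There is a profile $U$ such that $D_{\eps_n}(u_n)\to D(U)$. Moreover, $V_{g_n}(u_n)\to V_g(U)$ whenever $g_n$ are continuous and $g_n(\cdot+p_n)\to g$ locally uniformly.
\item[$b)$] There are two disjoint profiles.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $x_n$ be a maximum point of $|\nabla u_n|$ and put $\lambda_n=|\nabla u_n(x_n)|^{-1}$. The maximum principle for $1-\eps_n\Delta$ gives $|\Delta u_n|\le\Lambda\lambda_n^{-2}$. Since $\|\nabla u_n\|_\infty\le C\|\Delta u_n\|_\infty$, the sequence $\lambda_n$ is bounded. We can assume that it converges.

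\paragraph{Step 1:} {\em $\delta_n:=\eps_n\lambda_n^{-2}\to0$, and there is a profile with $\Phi_n=\Phi_{x_n,\lambda_n}$.}\\
Put $p_n=u_n(x_n)$, $v_n=u_n\circ\Phi_n-p_n$ and $\sigma_n=(1+\lambda_n^2|z|^2/4)^2$. On $\R^2$ we have
$$
\Delta v_n-\delta_n\Delta(\sigma_n\Delta v_n)=2K_n(v_n+p_n)Jv_n\,,\qquad
\int_{\R^2}\big(|\nabla v_n|^2+\delta_n\sigma_n|\Delta v_n|^2\big)\le C.
$$
Moreover $|\nabla v_n|\le1=|\nabla v_n(0)|$ and $|\Delta v_n|\le\Lambda$. Thus $v_n\to U$ in $C^1_{\rm loc}$, where $U$ is non constant and $\nabla U\in L^2$. We can also assume that $K_n(\cdot+p_n)\to K$ locally uniformly and that $\delta_n\to\delta\in[0,\infty]$.

If $\delta=\infty$ then $U$ is harmonic, which is impossible. If $0<\delta<\infty$, then $\lambda_n\to0$ and
$$
\Delta U-\delta\Delta^2U=2K(U)JU\,,\qquad \Delta U\in L^2.
$$
Hence $\nabla^2U\in L^2$ and $U\in W^{4,2}_{\rm loc}$. We test the equation with $\zeta(z/R)\,z\cdot\nabla U$, where $\zeta$ is a cut-off function equal to $1$ near $0$. The right hand side gives zero, because $JU$ is orthogonal to the derivatives of $U$. Integrating by parts and letting $R\to\infty$, we get $\delta\int|\Delta U|^2=0$, which is again impossible. Thus $\delta=0$, and $U$ is a profile by $(F_1)$.

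\paragraph{Step 2:} {\em Two weighted estimates.}\\
Put $\rho_n(x)=(\lambda_n^2+|x-x_n|^2)^{1/2}$. For $s\in\{2,\frac52\}$ we have $\eps_n|\Delta\rho_n^{-s}|\le C\delta_n\rho_n^{-s}\le\frac12\rho_n^{-s}$ for $n$ large. Hence, by the maximum principle, for any $m>0$,
\begin{equation}\label{eq:w1}
|\nabla u_n|^2\le m\rho_n^{-s}\ \text{ on }\Sp\quad\Longrightarrow\quad|\Delta u_n|\le2\Lambda m\rho_n^{-s}\ \text{ on }\Sp.
\end{equation}
Moreover, with $C$ independent of $n$ and $m$,
\begin{equation}\label{eq:w2}
|\Delta u_n|\le m\rho_n^{-5/2}\ \text{ on }\Sp\quad\Longrightarrow\quad|\nabla u_n|\le Cm\rho_n^{-3/2}\ \text{ on }\Sp.
\end{equation}
To prove \eqref{eq:w2}, write $\nabla u_n(x)=\int\nabla_xG(x,y)\Delta u_n(y)\,dy$, where $G(x,y)=\frac1{2\pi}\log|x-y|$. If $|x-x_n|\le\lambda_n$, use $\int|x-y|^{-1}\rho_n(y)^{-5/2}dy\le C\lambda_n^{-3/2}$. Otherwise subtract $\nabla_xG(x,x_n)$ from the kernel, which is allowed since $\int\Delta u_n=0$. Then use
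$$
|\nabla_xG(x,y)-\nabla_xG(x,x_n)|\le\frac{|y-x_n|}{|x-x_n|\,|x-y|}\,,\qquad
\int_{\Sp}\frac{dy}{|x-y|\,|y-x_n|^{3/2}}\le\frac C{|x-x_n|^{1/2}}\,.
$$

\paragraph{Step 3:} {\em Alternative $a)$ holds if}
\begin{equation}\label{eq:small}
\text{for each $t>0$ there is $R$ such that }\ \rho_n|\nabla u_n|\le t\ \text{ on }\{\rho_n\ge R\lambda_n\},\text{ for all }n.
\end{equation}
Put $m_n=\max\lambda_n^{-1/2}\rho_n^{3/2}|\nabla u_n|$. By \eqref{eq:small} and $|\nabla u_n|\le\lambda_n^{-1}$, we have
$$
|\nabla u_n|^2\le(R^{5/2}+tm_n)\lambda_n^{1/2}\rho_n^{-5/2}\quad\text{on }\Sp.
$$
Thus $m_n\le2C\Lambda(R^{5/2}+tm_n)$ by \eqref{eq:w1} and \eqref{eq:w2}. Choosing $t$ small, we see that $m_n$ is bounded. Therefore
$$
|\nabla u_n|\le C\lambda_n^{1/2}\rho_n^{-3/2}\,,\qquad|\Delta u_n|\le C\lambda_n^{1/2}\rho_n^{-5/2}.
$$
The second estimate gives $\eps_n\int|\Delta u_n|^2\le C\delta_n\to0$. The first one shows that $u_n-p_n$ is uniformly bounded, and that $\int_{|z|>R}|\nabla v_n|^2\to0$ as $R\to\infty$, uniformly in $n$. Now $a)$ follows from the local $C^1$ convergence of $v_n$, together with \eqref{eq:V} and \eqref{eq:round}.

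\paragraph{Step 4:} {\em Alternative $b)$ holds if \eqref{eq:small} fails.}\\
In this case there are points $y_n$ such that $\rho_n(y_n)/\lambda_n\to\infty$ and $\rho_n(y_n)|\nabla u_n(y_n)|\ge t>0$. Put $N_n=\max\rho_n|\nabla u_n|$. By \eqref{eq:w1},
\begin{equation}\label{eq:N}
|\nabla u_n|\le N_n\rho_n^{-1}\,,\qquad|\Delta u_n|\le2\Lambda N_n^2\rho_n^{-2}.
\end{equation}

If $N_n\to\infty$, we choose instead $y_n$ to be a maximum point of $\rho_n|\nabla u_n|$, and we put $\mu_n=|\nabla u_n(y_n)|^{-1}$. Then $\lambda_n\le\mu_n=o(\rho_n(y_n))$. By \eqref{eq:N}, the maps $u_n\circ\Phi_{y_n,\mu_n}-u_n(y_n)$ converge in $C^1_{\rm loc}(\R^2)$ to a map whose gradient at $0$ has norm one.

If $N_n$ is bounded, we put $\mu_n=\rho_n(y_n)$. By \eqref{eq:N}, the maps $u_n\circ\Phi_{x_n,\mu_n}-u_n(y_n)$ converge in $C^1_{\rm loc}(\R^2\setminus\{0\})$. The limit is non constant, because $\mu_n|\nabla u_n(y_n)|\ge t$. Indeed, if $\mu_n\to0$, then the preimages of $y_n$ approach the unit circle. If $\mu_n$ stays away from $0$, then $u_n-u_n(y_n)$ itself converges in $C^1$ away from $\lim x_n$.

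In both cases $\eps_n\mu_n^{-2}\to0$, so the limit is a profile by $(F_1)$. It is disjoint from the one in Step 1, since $\lambda_n+\mu_n=o(|y_n-x_n|)$ in the first case and $\lambda_n=o(\mu_n)$ in the second.
\end{proof}

\section{The min-max argument and proof of Theorem \ref{T:main}}\label{S:energy}

In this section $H$ satisfies $(H_1)$ and $(H_2)$. In particular, $c_\infty\le b_H<\infty$. We fix any number
\begin{equation}\label{eq:A}
A>\frac{3b_H}{1-\kappa_H}
\end{equation}
and we look for an $H$-bubble with $D(u)\le A$. Choose $\kappa_H<\kappa_0<\kappa<1$ and $\eta_0\in(0,1)$ such that
\begin{equation}\label{eq:eta}
3(b_H+3\eta_0)\le(1-\kappa)A\,,\qquad\text{and also}\quad b_H+5\eta_0<2c_\infty\ \text{ if $(H_3)$ holds}.
\end{equation}
We call $h$ {\em admissible} if $h-1\in C^\infty_c(\R^3)$ and $\kappa_h<\kappa_0$. By Lemma \ref{L:dense}, $H$ is a uniform limit of admissible functions. By Lemma \ref{L:Hardy} and \eqref{eq:iso}, any admissible $h$ satisfies
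\begin{equation}\label{eq:close}
|E_h(u)-E_1(u)|\le\kappa D(u)\qquad\text{for all }u\in X.
\end{equation}

Fix a smooth map $\psi:\R^3\to\R^3$ with $|\psi|\le1$ and $\psi(p)=p/|p|$ for $|p|\ge1$. The vector $V_\psi(u)\in\R^3$ will play the role of a barycenter. Fix also $\chi\in C^\infty_c(B_1(0),[0,1])$ with $\chi(0)=1$, and put $C_0=1+\|\nabla\chi\|_\infty$. For $h$ admissible, $\tau\ge0$ and $\eps>0$, we consider the $C^1$ functional
$$
F_\eps(u)=D_\eps(u)+2V_h(u)+\tau\chi\big(V_\psi(u)\big)\,,\qquad u\in X.
$$
Write $E_{K,\eps}=D_\eps+2V_K$. Given $u\in X$, put $a=\frac\tau2\nabla\chi(V_\psi(u))$ and $K=h+a\cdot\psi$. Then
\begin{equation}\label{eq:FK}
dF_\eps(u)=dE_{K,\eps}(u)\,,\qquad|F_\eps(u)-E_{K,\eps}(u)|\le C_0\tau\,,\qquad|a|\le C_0\tau\,.
\end{equation}
Under translations to infinity, the pair $(h,\psi)$ converges to constant pairs. So we introduce
$$
\mathcal P_h=\{(h,\psi)\}\cup\{(1,\vartheta)~|~\vartheta\in\Sp\}.
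$$
Formulae \eqref{eq:FK} remain true if $F_\eps$ and $K$ are formed with any pair in $\mathcal P_h$.

Lemma \ref{L:field} gives fields $Q_0,\dots,Q_3$ with $\dv Q_0=2\rad h$, $|Q_0|\le\kappa_0$, and $\dv Q_i=2\rad\psi_i\in C^\infty_c(\R^3)$ for $i=1,2,3$. We fix $\tau_0\in(0,\eta_0/C_0]$, independent of $h$, such that
$$
Q^a:=Q_0+\sum_{i=1}^3a_iQ_i\quad\text{satisfies}\quad|Q^a|\le\kappa\quad\text{whenever }|a|\le C_0\tau_0\,.
$$
Let $|a|\le C_0\tau_0$ and $K=h'+a\cdot\psi'$, with $(h',\psi')\in\mathcal P_h$. Take $Q=Q^a$ for the pair $(h,\psi)$, and $Q=0$ for constant pairs. Since $dV_K(u)u=V_{\dv(Kp)}(u)=3V_K(u)+V_{\rad K}(u)$, we have, as in \cite{CM1},
\begin{equation}\label{eq:key}
3E_{K,\eps}(u)-dE_{K,\eps}(u)u=\frac\eps2\int_{\Sp}|\Delta u|^2+\int_{\Sp}\Big(\frac12|\nabla u|^2-Q(u)\cdot Ju\Big)\ge(1-\kappa)D_\eps(u)\,.
\end{equation}
This holds for $\eps=0$ as well. Notice that the last integrand is nonnegative and conformally invariant.

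A {\em Cerami sequence} for $F_\eps$ at level $c$ satisfies $F_\eps(u_k)\to c$ and $(1+\|u_k\|_X)\|dF_\eps(u_k)\|\to0$. We will use the standard min-max principle in the following form. Let $\mathcal M$ be a compact metric space, $\mathcal M_0\subset\mathcal M$ a closed set, and $\gamma_0:\mathcal M\to X$ a continuous map. If
$$
c:=\inf\Big\{\max_{\mathcal M}F_\eps\circ\gamma~\Big|~\gamma\in C^0(\mathcal M,X),\ \gamma=\gamma_0\text{ on }\mathcal M_0\Big\}>\max_{\mathcal M_0}F_\eps\circ\gamma_0\,,
$$
then there is a Cerami sequence at level $c$. This is \cite[Theorem 3.2]{Gh}, applied to $X$ with the complete Finsler metric $\|\f\|_X/(1+\|u\|_X)$.

\begin{Lemma}\label{L:limit}
Let $h$ be admissible, $0\le\tau\le\tau_0$ and $0<\eps_n\to0$. Assume that $F_{\eps_n}$ has a Cerami sequence at a level $c_n$, where $c_n\to c$ and $\tau<c\le b_H+2\eta_0$. Then there is $a\in\R^3$, with $|a|\le C_0\tau$, for which one of the following holds.
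\begin{itemize}
\item[$a)$] There are $(h',\psi')\in\mathcal P_h$ and an $(h'+a\cdot\psi')$-bubble $U$ such that
$$
D(U)\le A\,,\qquad a=\frac\tau2\nabla\chi\big(V_{\psi'}(U)\big)\,,\qquad c=E_{h'}(U)+\tau\chi\big(V_{\psi'}(U)\big).
$$
\item[$b)$] For $i=1,2$ there are $(h^i,\psi^i)\in\mathcal P_h$ and $K^i$-bubbles $U^i$, where $K^i=h^i+a\cdot\psi^i$, such that
$$
D(U^i)\le A\,,\qquad E_{K^1}(U^1)+E_{K^2}(U^2)\le c+C_0\tau\,.
$$
\end{itemize}
\end{Lemma}

\begin{proof}
First fix $n$, and let $(w_k)$ be the Cerami sequence. By \eqref{eq:FK} and \eqref{eq:key}, $D_{\eps_n}(w_k)$ is bounded. So $w_k-\overline w_k$ converges weakly in $X$ and strongly in $C^0\cap W^{1,4}$. We can assume that either $\overline w_k$ converges, or $|\overline w_k|\to\infty$ and $\overline w_k/|\overline w_k|\to\vartheta$. In the second case $(h,\psi)(\cdot+\overline w_k)\to(1,\vartheta)$ locally uniformly.

In both cases the differentials of the volume terms converge in $L^2$, by \eqref{eq:dV}. Hence $(\eps_n\Delta^2-\Delta)w_k$ converges in the dual of $X$, and $w_k-\overline w_k$ converges strongly in $X$. We obtain a pair $(h_n,\psi_n)\in\mathcal P_h$ and a critical point $u_n$, at level $c_n$, of the functional $F_{\eps_n}$ formed with this pair. The map $u_n$ is smooth by elliptic regularity. It is non constant for $n$ large, because $c_n>\tau$.

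The maps $u_n$ solve the equation in \eqref{eq:reg} with
$$
K_n=h_n+a_n\cdot\psi_n\,,\qquad a_n=\frac\tau2\nabla\chi\big(V_{\psi_n}(u_n)\big).
$$
By \eqref{eq:FK}, \eqref{eq:key} and \eqref{eq:eta}, we have $\limsup D_{\eps_n}(u_n)\le A$. We can assume that $a_n\to a$, and that the pairs $(h_n,\psi_n)$ either all equal $(h,\psi)$, or are constant and converge. Now we apply Lemma \ref{L:blow}.

Let $U$ be a profile, with centers $p_n$. Then $(h_n,\psi_n)(\cdot+p_n)$ converges locally uniformly, either to a constant pair in $\mathcal P_h$, or to $(h,\psi)(\cdot+p)$ with $p=\lim p_n$. In the latter case we replace $U$ by $U+p$. Thus $U$ is a $K$-bubble, where $K=h'+a\cdot\psi'$ and $(h',\psi')\in\mathcal P_h$, and $D(U)\le A$. In particular, alternative $a)$ of Lemma \ref{L:blow} gives $a)$.

Assume now that there are two disjoint profiles. Let $Q^{(n)}$ be the field associated with $K_n$ in \eqref{eq:key}, and put $e_n=\frac12|\nabla u_n|^2-Q^{(n)}(u_n)\cdot Ju_n\ge0$. Along each profile $U$, the translates of $Q^{(n)}$ converge in $C^\infty_{\rm loc}$ to a field $Q$ with $\dv Q=2\rad K$. (For a constant limit pair both sides vanish.) Therefore
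$$
\lim_{R\to\infty}\ \lim_{n\to\infty}\int_{\Phi_n(\{R^{-1}\le|z|\le R\})}e_n=D(U)-2V_{\rad K}(U)=3E_K(U)\,.
$$
Since $\int_{\Sp}e_n\le3(c_n+C_0\tau)$ by \eqref{eq:FK} and \eqref{eq:key}, we get $b)$.
\end{proof}

The next two lemmata describe what would happen if
\begin{equation}\label{eq:none}
\text{there is no $H$-bubble $u$ with }D(u)\le A.
\end{equation}

\begin{Lemma}\label{L:gap}
Assume \eqref{eq:none}. For any $\eta>0$ there is $\delta(\eta)>0$ with the following property. Let $h$ be admissible, $(h',\psi')\in\mathcal P_h$ and $\|h-H\|_\infty+|a|\le\delta(\eta)$. Put $K=h'+a\cdot\psi'$. Then any $K$-bubble $U$ with $D(U)\le A$ satisfies
$$
|V_{\psi'}(U)|>1\,,\qquad E_K(U)\in(c_\infty-\eta,\,c_\infty+\eta)\cup(2c_\infty-\eta,\,\infty)\,.
$$
\end{Lemma}

\begin{proof}
Take a sequence of counterexamples $K_n=h'_n+a_n\cdot\psi_n'$, $U_n$, corresponding to $\delta=1/n$. We can assume that either all the pairs are constant, so that $K_n\to1$, or none is, so that $K_n\to H$ uniformly. In both cases Lemma \ref{L:blow} applies with $\eps_n=0$. By $(F_2)$, we have $U_n(\Sp)\subset B_d(q_n)$ for some points $q_n$ and some fixed $d$.

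If the pairs are not constant, then $|q_n|\to\infty$. Otherwise a translate of any profile would contradict \eqref{eq:none}. Thus, in both cases, all profiles are $1$-bubbles. By Lemma \ref{L:blow} and $(F_3)$,
\begin{equation}\label{eq:quant}
\text{either}\quad D(U_n)\to4\pi\,,\qquad\text{or}\quad\liminf D(U_n)\ge8\pi\,.
\end{equation}
Moreover, $K_n\to1$ and $\psi_n'\to\vartheta$ uniformly on $B_d(q_n)$, for some $\vartheta\in\Sp$. Testing the equation with $U_n-q_n$, we get $D(U_n)+3V_1(U_n)\to0$. By \eqref{eq:V} and \eqref{eq:round}, it follows that
$$
E_{K_n}(U_n)=\frac13D(U_n)+o(1)\,,\qquad|V_{\psi_n'}(U_n)|=\frac13D(U_n)+o(1)\,.
$$
By \eqref{eq:quant}, $U_n$ is not a counterexample for $n$ large.
\end{proof}

\begin{Lemma}\label{L:mp}
Assume \eqref{eq:none}. Let $\eta>0$, and let $h$ be admissible with $\|h-H\|_\infty\le\delta(\eta)$. Then $\max E_h\circ\gamma\ge c_\infty-\eta$ for any path $\gamma$ in $X$ that joins a constant to a map with $E_h<0$.
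\end{Lemma}

\begin{proof}
By \eqref{eq:close} and \eqref{eq:iso}, we have
$$
E_h(u)\ge(1-\kappa)D(u)-\frac1{3\sqrt\pi}D(u)^{3/2}.
$$
So any such path crosses $\{D=4\pi(1-\kappa)^2\}$, where $E_h\ge(1-\kappa)^3c_\infty$.

Suppose that $\max E_h\circ\gamma<c_\infty-\eta$, and take $\tau=0$. For $\eps$ small, $F_\eps\le0$ at the endpoints of $\gamma$. The min-max level of $F_\eps$ over the paths with these endpoints lies in $[(1-\kappa)^3c_\infty,\,c_\infty-\eta]$. Hence Lemma \ref{L:limit} applies, with $a=0$. The bubbles it provides have positive energy, by \eqref{eq:key}. So in both alternatives one of them has energy at most $c_\infty-\eta$, which contradicts Lemma \ref{L:gap}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}\label{SS:proof}

We assume \eqref{eq:none} and we reach a contradiction. Step 1 deals with $(H_3')$, and the other steps with $(H_3)$.

\paragraph{Step 1:} {\em Condition $(H_3')$ cannot hold.}\\
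Letting $h\to H$ and $\eta\to0$ in Lemma \ref{L:mp}, we see that $\max E_H\ge c_\infty$ along any path in $X$ from a constant to a map with $E_H<0$. This already excludes the mountain pass condition of \cite{CM1}.

Assume $(H_3')$, and put $\gamma(r)=\tilde p+r\omega$ for $0\le r\le3$. By \eqref{eq:round},
$$
E_H(\gamma(r))\le c_\infty(3r^2-2r^3)\,.
$$
The right hand side is less than $c_\infty$ for $r\ne1$, and it is negative at $r=3$. By \eqref{eq:none}, $\gamma(1)$ is not an $H$-bubble. So there is $\f\in X$ such that $dE_H(u)\f<0$ for all $u$ near $\gamma(1)$. Take a continuous function $\theta\ge0$ supported near $1$, with $\theta(1)=1$. For $s>0$ small, $E_H<c_\infty$ along the path $\gamma+s\theta\f$, a contradiction.

\paragraph{Step 2:} {\em A min-max level under $(H_3)$.}\\
Choose first $\tau\in(0,\tau_0]$ with $2C_0\tau\le\delta(\eta_0)$. Notice that $\tau\le\eta_0<1$. Then choose an admissible $h$ such that
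$$
\|h-H\|_\infty\le\min\Big\{\frac{\delta(\eta_0)}2\,,\ \delta\Big(\frac\tau4\Big)\,,\ \frac{\eta_0}{72\pi}\Big\}.
$$
Finally, take $R$ so large that $h=1$ and $\psi\cdot p\ge\frac9{10}|p|$ on $B_3(p)$ whenever $|p|=R$. Put
$$
\mathcal M=\overline{B_R(0)}\times[0,3]\,,\qquad\mathcal M_0=\partial\mathcal M\,,\qquad\gamma_0(p,r)=p+r\omega\,,
$$
and let $c_\eps$ be the corresponding min-max level of $F_\eps$. Since $D_\eps(r\omega)=D(r\omega)+8\pi\eps r^2$, the map $\gamma_0$ itself gives
\begin{equation}\label{eq:up}
c_\eps\le b_H+2\eta_0+72\pi\eps\,.
\end{equation}
We claim that
\begin{equation}\label{eq:bdry}
F_\eps\circ\gamma_0\le c_\infty+72\pi\eps\qquad\text{on }\partial\mathcal M\,.
\end{equation}
Indeed, $E_h\circ\gamma_0$ vanishes for $r=0$, and it is negative for $r=3$ by \eqref{eq:close}. Let now $|p|=R$. Then
\begin{equation}\label{eq:side}
E_h(p+r\omega)=c_\infty(3r^2-2r^3)\,,\qquad-V_\psi(p+r\omega)\cdot p\ge\frac9{10}\,c_\infty r^3|p|\,.
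\end{equation}
If $r\le\frac23$, the energy is at most $\frac{20}{27}c_\infty<c_\infty-\tau$. If $r\ge\frac23$, then $|V_\psi(p+r\omega)|>1$, so the penalization vanishes. This proves \eqref{eq:bdry}.

\paragraph{Step 3:} {\em $c_\eps\ge c_\infty+\frac34\tau$ for every $\eps>0$.}\\
Otherwise there is $\gamma\in C^0(\mathcal M,X)$, equal to $\gamma_0$ on $\partial\mathcal M$, such that $F_\eps\circ\gamma<c_\infty+\frac34\tau$. Put
$$
Z=\Big\{E_h\circ\gamma\ge c_\infty-\frac\tau4\Big\}.
$$
On $Z$ we have $\chi(V_\psi\circ\gamma)<1$, and hence $V_\psi\circ\gamma\ne0$. By Lemma \ref{L:mp}, the faces $\{r=0\}$ and $\{r=3\}$ lie in different components of $\mathcal M\setminus Z$. Let $f=-\mathrm{dist}(\cdot,Z)$ on the component containing $\{r=0\}$, and $f=\mathrm{dist}(\cdot,Z)$ elsewhere. The continuous map
$$
\Psi=(-V_\psi\circ\gamma,\,f):\mathcal M\to\R^4
$$
has no zeros. On the other hand, the linear homotopy between $\Psi$ and $(p,r)\mapsto(p,r-1)$ does not vanish on $\partial\mathcal M$. This follows from the sign of $f$ for $r\in\{0,3\}$, and from \eqref{eq:side} for $|p|=R$, $r>0$. So $\Psi$ has Brouwer degree one, a contradiction.

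\paragraph{Step 4:} {\em Conclusion.}\\
By Step 3 and \eqref{eq:bdry}, $F_\eps$ has a Cerami sequence at level $c_\eps$ for $\eps$ small. By Step 3 and \eqref{eq:up}, along a sequence $\eps_n\to0$ we have $c_{\eps_n}\to c$, where
\begin{equation}\label{eq:window}
c_\infty+\frac34\tau\le c\le b_H+2\eta_0<2c_\infty-3\eta_0\,.
\end{equation}
We apply Lemma \ref{L:limit}, and notice that $\|h-H\|_\infty+|a|\le\delta(\eta_0)$.

In case $b)$, Lemma \ref{L:gap} gives $2(c_\infty-\eta_0)<c+C_0\tau\le c+\eta_0$, which contradicts \eqref{eq:window}.

In case $a)$, Lemma \ref{L:gap} gives $|V_{\psi'}(U)|>1$. Hence $a=0$ and $c=E_{h'}(U)$. Since $a=0$, we can use Lemma \ref{L:gap} again, this time with $\eta=\tau/4$. We get that either $c<c_\infty+\frac\tau4$ or $c>2c_\infty-\frac\tau4$. Both possibilities contradict \eqref{eq:window}. This ends the proof. \qed

\begin{proof}[Proof of Corollary \ref{C:main}]
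Put $s=2[H-1]$. Approximating characteristic functions of balls, we get $2\big|\int_{B_r(p)}(H-1)\big|\le4\pi r^2s$. Thus
\begin{equation}\label{eq:b}
b_H\le\max_{r>0}\Big(4\pi(1+s)r^2-\frac{8\pi}3r^3\Big)=(1+s)^3c_\infty\,.
\end{equation}
In case $i)$, $(H_2)$ is clear, $\kappa_H<1$ by \eqref{eq:three}, and $s\le m_H<\frac15<\sqrt[3]2-1$ by \eqref{eq:HS}. In case $ii)$, $s\le\kappa_H<\sqrt[3]2-1$ by Lemma \ref{L:Hardy}. So $(H_1)$, $(H_2)$ and $(H_3)$ hold in both cases.
\end{proof}

\appendix
\section{Further remarks}

The limit $1$ in $(H_2)$ is only a normalization. If $H\to\lambda\ne0$ at infinity, put $H_\lambda(p)=\lambda^{-1}H(p/\lambda)$. Then $\kappa_{H_\lambda}=\kappa_H$, and $u/\lambda$ is an $H$-bubble whenever $u$ is an $H_\lambda$-bubble.

The area bound in the proof of Theorem \ref{T:main} leads to embedded solutions.

\begin{Corollary}\label{C:emb}
Let $H\in C^0(\R^3)$ satisfy $(H_2)$ and
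$$
3\,b_H\|H\|_\infty^2<8\pi(1-\kappa_H)\,.
$$
Then there is an $H$-bubble which is an embedding. This is the case, in particular, if $|H(p)-1|\le\frac1{16}\min\{1,|p|^{-1}\}$ on $\R^3$.
\end{Corollary}

\begin{proof}
Since $\|H\|_\infty\ge1$, conditions $(H_1)$ and $(H_3)$ hold. In \eqref{eq:A} we can take $A<8\pi\|H\|_\infty^{-2}$. We obtain a bubble $u$ whose Willmore energy is at most $\|H\|^2_\infty A<8\pi$. By the Li--Yau inequality \cite{LY}, in the form given in \cite[Appendix]{KS}, its area density is less than $2$ at every point. By the Hartman--Wintner expansion \cite{HW}, this density is the number of preimages, with branch points counted at least twice. So $u$ is an injective immersion.

For the last statement, use \eqref{eq:three}, \eqref{eq:b} and the inequality $(17/16)^5<2\,(1-5/16)$.
\end{proof}

By \eqref{eq:iso} and the computation leading to \eqref{eq:key}, if $H-1\in C^\infty_c(\R^3)$ then any $H$-bubble satisfies $(1-\kappa_H)D(u)\le3E_H(u)$. No estimate of this kind survives beyond our thresholds.

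\begin{Claim}
For any $m>\frac15$ there is $H\in1+C^\infty_c(\R^3)$, with $m_H\le m$ and $\kappa_H\le5m$, which admits bubbles $u_k$ such that $E_H(u_k)=0$ and $D(u_k)\to\infty$.
\end{Claim}

\begin{proof}
Let $r=\frac65$. Since $m>\frac15$, we can find $f\in C^\infty_c(0,\infty)$ such that
$$
|f|\le m\,,\qquad f(r)=-\frac15\,,\qquad\int_0^rf(t)\,t\,dt=\frac{r^2}{10}\,.
$$
Put $H(p)=1+f(|p|)/|p|$. Then $m_H\le m$, and $\kappa_H\le5m$ by \eqref{eq:three}. On $\partial B_r(0)$ we have $H=1/r$, so $r\omega$ is an $H$-bubble. By \eqref{eq:round},
$$
E_H(r\omega)=4\pi r^2-\frac{8\pi}3r^3-\frac{8\pi}{10}r^2=0\,.
$$
If $u_k$ is the composition of $r\omega$ with a holomorphic self-map of $\Sp$ of degree $k$, then $u_k$ is an $H$-bubble, $E_H(u_k)=0$ and $D(u_k)=4\pi r^2k$.
\end{proof}

\end{document}
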